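\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\lap}[1]{\mathsf{Lap}(#1)}
\newcommand{\kl}[2]{D_{KL}(#1\,\|\,#2)}
\newcommand{\tv}[2]{\|#1-#2\|_{TV}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\test}{\textsc{SketchTest}}

\title{A Short Proof of the Sample Complexity of\\ Pan-Private Uniformity Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pan-privacy lets an algorithm read a stream of raw data, provided that its output together with any one snapshot of its memory is differentially private. Amin, Joseph, and Mao showed that testing uniformity over $[k]$ in this model takes $\Theta(k^{2/3})$ samples. We give a short, self-contained proof of their upper and lower bounds, with the full dependence on the distance and privacy parameters.

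Our tester thresholds the inner product of two noisy linear sketches, and its analysis is one variance computation. Our lower bound combines the chain rule for KL divergence with an elementary lemma about private algorithms run on nearby distributions. The same argument recovers the $\Omega(k)$ bound for sequentially interactive local privacy and extends the $\Omega(k^{2/3})$ bound to approximate pan-privacy.
\end{abstract}

\section{Introduction}

The cost of differential privacy~\cite{DMNS06} depends on who is trusted with the data. In the \emph{central} model, a curator keeps all of it and only the published answer must be private. In the \emph{local} model~\cite{KLNRS11}, each person randomizes their record before anyone else sees it. \emph{Pan-privacy}~\cite{DNPRY10} lies between the two: the curator may look at each record as it arrives, but what the curator remembers must be private.

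Uniformity testing separates all three models. The task is to decide from samples whether a distribution over $[k]$ is uniform or $\alpha$-far from uniform. For constant $\alpha$ and privacy parameter $\eps$, it takes $\Theta(\sqrt k)$ samples in the central model~\cite{ASZ18} and $\Theta(k)$ in the sequentially interactive local model~\cite{ACFT19,AJM20}. The main result of Amin, Joseph, and Mao~\cite[Theorems 2 and 3]{AJM20} is that the $\eps$-pan-private sample complexity is
\[
O\left(\frac{k^{2/3}}{\alpha^{4/3}\eps^{2/3}}+\frac{\sqrt k}{\alpha^2}+\frac{\sqrt k}{\alpha\eps}\right)
\qquad\text{and}\qquad
\Omega\left(\frac{k^{2/3}}{\alpha^{4/3}\eps^{2/3}}+\frac{\sqrt k}{\alpha^2}+\frac{1}{\alpha\eps}\right),
\]
where the lower bound assumes $\eps=O(1)$ and $\alpha\le 1/2$.

\subsection{Contributions}

We reprove both bounds. The only outside tools are the Laplace mechanism and textbook inequalities.

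\begin{enumerate}
\item We obtain the upper bound with a different tester (Section~\ref{sec:upper}). It sketches each half of the stream and takes the inner product of the sketches. This statistic is an unbiased estimate of the scaled squared $\ell_2$ distance to uniform, so the randomness of the hash function is just one more contribution to its variance. One application of Chebyshev's inequality then covers every parameter regime.

\item We obtain the lower bound by comparing the algorithm's state directly with its state on uniform data (Section~\ref{sec:pan}). For constant $\alpha$ and $\eps$, privacy limits the state's advantage in guessing any one hidden coordinate of the distribution to $O(m/k)$, where $m$ is the sample size. Each sample therefore adds $O(m^2/k^2)$ to the divergence between the two states, which forces $m^3=\Omega(k^2)$.
\end{enumerate}

Theorems~\ref{thm:upper} and~\ref{thm:pan} together are the result above. We also record three short consequences that neither theorem uses. Section~\ref{sec:local} recovers the locally private lower bound of~\cite{AJM20}. Appendix~\ref{sec:more} raises the term $1/(\alpha\eps)$ to the optimal $\sqrt k/(\alpha\eps)$ and extends the $k^{2/3}$ term to $(\eps,\delta)$-pan-privacy.

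\subsection{Related Work}

We begin with upper bounds. The tester of~\cite{AJM20} randomly merges domain elements and applies a $\chi^2$ statistic to a noisy histogram. Its analysis imports moment bounds from~\cite{ADK15}. It also needs the domain compression lemma~\cite{ACFT19,ACHST20}, an anti-concentration result saying that enough total variation distance survives the merging with constant probability. Balcer, Cheu, Joseph, and Mao~\cite{BCJM21} carried this design to the shuffle model. Canonne and Lyu~\cite{CL21} simplified the analysis of the statistic there by exploiting Poisson noise. Their guarantee is approximate privacy, and they still reach $k^{2/3}$ through domain compression. Figure~\ref{fig:comp} compares the ingredients.

The parts of our tester are known. The sketch is CountSketch~\cite{CCF02}, and the quantity it estimates is a centered count of collisions between two samples, as in Diakonikolas, Gouleakis, Kane, and Rao~\cite{DGKR19}. Noisy sketches were used for pan-privacy in~\cite{MMNW11}, and their accuracy for distances and inner products is studied in~\cite{S21,LL23,PS26}. Adding noise both before and after the stream is taken from~\cite{AJM20}. Our contribution is to observe that this combination is optimal for testing and needs only second moments.

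For the lower bound, we keep the outline of~\cite{DGKR19,AJM20}: advance one sample at a time through Paninski's construction~\cite{P08} and control the posterior of its hidden coordinates. We replace the proofs of both steps. Our first step is a streaming version of the chain rule argument that Acharya, Canonne, Liu, Sun, and Tyagi~\cite{ACLST20} use for transcripts. Section~\ref{sec:local} is essentially their proof specialized to local privacy; see also~\cite{BB20}. Our second step, Lemma~\ref{lem:near}, is a form of privacy amplification by subsampling~\cite{KLNRS11}, and a version with a different constant appears in Karwa and Vadhan~\cite{KV18}. The hybrid argument in Appendix~\ref{sec:more} is due to Cheu and Ullman~\cite{CU21}. The $k^{2/3}$ lower bounds in~\cite{AJM20,BCJM21} require $\delta=0$, and we know of no earlier one for $\delta>0$.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
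\begin{tabular}{|p{27mm}|p{75mm}|p{43mm}|}
\hline
Bound & Previous Proof~\cite{AJM20} & This Work\\ \hline
Upper bound & Poissonization, imported moment bounds, domain compression, repetition, three parameter regimes & One variance computation\\ \hline
Lower bound, $k^{2/3}$ term & Binary entropy expansions, counting streams by their number of biased samples, group privacy, a case split using the non-private bound & Chain rule and Lemma~\ref{lem:near}\\ \hline
Lower bound, other terms & Imported from the central model~\cite{ASZ18} & The same two tools\\ \hline
\end{tabular}
\caption{What each proof uses.}
\label{fig:comp}
\end{figure}

\section{Preliminaries}

We write $U_k$ for the uniform distribution over $[k]$, where $k\ge2$, and treat distributions as vectors. The norm $\|\cdot\|$ is Euclidean, and $\mathbf 1_x$ is the $x$th standard basis vector of $\mathbb R^k$. Appendix~\ref{sec:info} lists the facts we use from information theory.

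\subsection{Central Differential Privacy}

\begin{definition}[\cite{DMNS06}]
A randomized algorithm $\A$ is \emph{$(\eps,\delta)$-differentially private} if $\P[\A(s)\in F]\le e^\eps\,\P[\A(s')\in F]+\delta$ for every event $F$ and all input sequences $s,s'$ that differ in one position. We omit $\delta$ when it is $0$.
\end{definition}

Post-processing preserves this guarantee. We also use the Laplace mechanism~\cite{DMNS06}: if changing one input moves a vector by at most $\Delta$ in $\ell_1$ norm, then adding independent $\lap{\Delta/\eps}$ noise to each coordinate is $\eps$-differentially private. The distribution $\lap{\sigma}$ is symmetric and has variance $2\sigma^2$.

\subsection{Pan-privacy}

A streaming algorithm starts in a random state $M_0$. At time $t$ it computes $M_t$ from $M_{t-1}$ and the stream element $s_t$, and at the end it computes an output from its last state. Each of these steps is atomic, may depend on $t$, and uses fresh randomness.

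\begin{definition}[\cite{DNPRY10,AJM20}]
A streaming algorithm is \emph{$(\eps,\delta)$-pan-private} if, for each $t$, the pair consisting of $M_t$ and the output is an $(\eps,\delta)$-differentially private function of the stream.
\end{definition}

\subsection{Local Differential Privacy}

An \emph{$\eps$-randomizer} is an $\eps$-differentially private algorithm $R$ with a single input. We write $Rp$ for its output distribution when the input is drawn from $p$. A \emph{sequentially interactive $\eps$-locally private protocol} maintains a transcript, which initially holds any public coins. At time $t$, the transcript determines an $\eps$-randomizer $R_t$, and $R_t(s_t)$ is appended. The output is computed from the final transcript.

\section{Uniformity Testing}
\label{sec:upper}

\begin{definition}
An algorithm is a \emph{uniformity tester on $m$ samples} if, on $m$ independent draws from $p$, it is correct with probability at least $2/3$ in both of the following cases. If $p=U_k$, the correct answer is ``uniform''. If $\tv{p}{U_k}\ge\alpha$, it is ``non-uniform''.
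\end{definition}

Our tester hashes each half of the stream into $n$ signed counters. For constant $\alpha$ and $\eps$, the signal in their inner product has order $m^2/k$. Hash collisions contribute an error of order $m/\sqrt n$, and the privacy noise contributes order $\sqrt n$. Taking $n\approx m$ balances these errors, and the signal exceeds them once $m\gg k^{2/3}$.

\begin{algorithm}[ht]
\caption{Pan-private uniformity tester \test}
\begin{algorithmic}
\Require privacy parameter $\eps$, distance $\alpha$, domain $[k]$, stream length $2m$
\State $n\gets 100+\lceil m\eps^2\rceil$ and $T\gets 2m^2\alpha^2/k$
\State Draw $C\in\mathbb R^{n\times k}$ with independent columns $C_x$, each a uniformly random signed basis vector
\State Draw $A,B\sim\lap{2/\eps}^n$ independently
\For{$t=1,\dots,2m$}
\State Add $C(\mathbf 1_{s_t}-U_k)$ to $A$ if $t\le m$, and to $B$ otherwise
\EndFor
\State Add fresh $\lap{2/\eps}^n$ noise to each of $A$ and $B$, and set $Z\gets\ip AB$
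\State Output ``non-uniform'' if $Z>T$, and ``uniform'' otherwise
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:upper}
Let $\eps>0$, $0<\alpha\le1$, and
$m\ge100\left(\frac{k^{2/3}}{\alpha^{4/3}\eps^{2/3}}+\frac{\sqrt k}{\alpha^2}+\frac{\sqrt k}{\alpha\eps}\right)$.
Then \test\ is an $\eps$-pan-private uniformity tester on $2m$ samples.
\end{theorem}

\begin{proof}
\underline{Privacy}: Fix $t$ and the matrix $C$, which is independent of the data. Let $W$ be the value of $(A,B)$ at time $t$, and let $W'$ be its value after the final noise. The vector $(W,W'-W)$ consists of the contributions of $s_{\le t}$ and $s_{>t}$, plus independent $\lap{2/\eps}$ noise in every coordinate. Replacing one element $x$ by $x'$ moves it by $\|C_x-C_{x'}\|_1\le2$, so it is $\eps$-differentially private. Together with $C$, it determines both the state at time $t$ and the output.

\underline{Sample complexity}: Let $a=\sum_{t\le m}(\mathbf 1_{s_t}-U_k)$ and $b=\sum_{t>m}(\mathbf 1_{s_t}-U_k)$. These vectors are i.i.d. Define
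\[
\mu=\|\E a\|^2=m^2\|p-U_k\|^2
\qquad\text{and}\qquad
w=m\|p\|=\sqrt{m^2/k+\mu}.
\]
The covariance of $a$ is $\Sigma=m(\operatorname{diag}(p)-pp^\top)$. Since $0\preceq\Sigma\preceq m\operatorname{diag}(p)$, its trace is at most $m$ and its Frobenius norm is at most $w$. Hence
\begin{equation}
\label{eq:ab}
\E\|a\|^2\le\mu+m,\qquad
\E\ip ab=\mu,\qquad
\E\ip ab^2=\big\|\E[aa^\top]\big\|_F^2\le(\mu+w)^2,
\end{equation}
where the last step is the triangle inequality for $\E[aa^\top]=(\E a)(\E a)^\top+\Sigma$.

At the end, $A=Ca+\xi$ and $B=Cb+\zeta$, where the noise coordinates are independent and symmetric with variance $\tau=16/\eps^2$. Thus
\[
Z-\ip ab=\sum_{x<y}(a_xb_y+a_yb_x)\ip{C_x}{C_y}+\ip{Ca}{\zeta}+\ip{\xi}{Cb}+\ip\xi\zeta.
\]
Condition on $a$ and $b$. The terms on the right have mean zero. They are also uncorrelated: for any two of them, negating a suitable one of the independent symmetric vectors $C_1,\dots,C_k,\xi,\zeta$ negates their product. Using $\E\ip{C_x}{C_y}^2=1/n$ and $\E\|Ca\|^2=\|a\|^2$, the conditional second moment is at most
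\[
\frac2n\|a\|^2\|b\|^2+\tau\|a\|^2+\tau\|b\|^2+n\tau^2
\le\frac2n\big(\|a\|^2+n\tau\big)\big(\|b\|^2+n\tau\big).
\]
Averaging over $a$ and $b$ and applying~\eqref{eq:ab}, we get $\E Z=\mu$ and
\begin{equation}
\label{eq:var}
\Var Z\le 2\mu w+w^2+\frac2n(\mu+m+n\tau)^2.
\end{equation}

If $p=U_k$, then $\mu=0$. If $\tv p{U_k}\ge\alpha$, then $\mu\ge4m^2\alpha^2/k=2T$ by Cauchy--Schwarz. In both cases an error requires $|Z-\mu|\ge\nu/2$, where $\nu=\max(\mu,2T)$. We have $\max(10,\eps\sqrt m)\le\sqrt n\le11+\eps\sqrt m$, so the assumption on $m$ gives
\[
\frac w\nu\le\frac{\sqrt k}{4m\alpha^2}+\frac{\sqrt k}{2m\alpha}\le0.01,
\qquad
\frac{\mu+m+n\tau}{\nu\sqrt n}\le\frac1{10}+\frac{17k}{4m^{3/2}\alpha^2\eps}+\frac{44k}{m^2\alpha^2\eps^2}\le0.11.
\]
By~\eqref{eq:var}, $\Var Z\le0.05\,\nu^2$. Chebyshev's inequality bounds the error probability by $0.2$.
\end{proof}

\section{Lower Bounds}

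Throughout this section $0<\alpha\le1/2$ and $\lambda=e^\eps-1$. For $\eps=O(1)$ we have $\lambda=O(\eps)$. Privacy enters through one lemma.

\begin{lemma}
\label{lem:near}
Let $\A$ be an $\eps$-differentially private algorithm on $t$ inputs, and let $\tv p{p'}\le\gamma$. Write $\P_p$ for probability when the inputs are i.i.d.\ from $p$. For every event $F$,
\[
\P_p[\A\in F]\le(1+\gamma\lambda)^t\,\P_{p'}[\A\in F]\le e^{t\gamma\lambda}\,\P_{p'}[\A\in F].
\]
\end{lemma}

\begin{proof}
Switch the inputs from $p$ to $p'$ one position at a time. Let $g(x)$ be the probability of $F$ when the position being switched holds $x$. Privacy gives $\max g\le e^\eps\min g$, so
$\E_pg-\E_{p'}g\le\gamma(\max g-\min g)\le\gamma\lambda\,\E_{p'}g$.
Each switch therefore costs a factor of at most $1+\gamma\lambda$.
\end{proof}

The hard distributions are Paninski's~\cite{P08}, described so that $k$ may be odd. Split $[k]$ into $d=\lfloor k/2\rfloor$ groups $G_1,\dots,G_d$ of size two or three, and let $u_j$ be uniform on $G_j$. Draw $\theta_j\sim u_j$ independently for each $j$. To sample from $p_\theta$, take a uniform element of $[k]$ and, with probability $2\alpha$, replace it by the element $\theta_j$ of its group. That is,
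\begin{equation}
\label{eq:p}
p_\theta(x)=\frac1k+\frac{2\alpha|G_j|}{k}\big(\mathbf 1_{\theta_j}(x)-u_j(x)\big)\qquad\text{for }x\in G_j.
\end{equation}
We read off three properties.
\begin{enumerate}
\item[(a)] $\tv{p_\theta}{U_k}=2\alpha(k-d)/k\in[\alpha,2\alpha]$. Also $|kp_\theta(x)-1|\le4\alpha$, so $\chi^2(p_\theta\,\|\,U_k)\le16\alpha^2$.
\item[(b)] Changing one coordinate of $\theta$ moves $p_\theta$ by at most $6\alpha/k$ in total variation distance.
\item[(c)] If $\theta$ has any joint distribution with marginals $\pi_1,\dots,\pi_d$, then $q=\E p_\theta$ satisfies
\[
\chi^2(q\,\|\,U_k)=k\|q-U_k\|^2\le\frac{36\alpha^2}k\sum_j\|\pi_j-u_j\|^2\le\frac{144\alpha^2}k\sum_j\tv{\pi_j}{u_j}^2.
\]
\end{enumerate}

\subsection{Pan-private Lower Bound}
\label{sec:pan}

\begin{theorem}
\label{thm:pan}
Let $\eps=O(1)$ and $\alpha\le1/2$. If there is an $\eps$-pan-private uniformity tester on $m$ samples, then
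$m=\Omega\left(\frac{k^{2/3}}{\alpha^{4/3}\eps^{2/3}}+\frac{\sqrt k}{\alpha^2}+\frac1{\alpha\eps}\right)$.
\end{theorem}

\begin{proof}
Let $Q_t$ be the distribution of $M_t$ on uniform samples. Let $P_t$ be its distribution when we draw $\theta$ and then sample from $p_\theta$. Probabilities and expectations below refer to this second experiment. Write $\pi_{t,j}$ for the posterior distribution of $\theta_j$ given $M_t$, and measure what the state has learned by
\[
K_t=\sum_j\E\,\tv{\pi_{t,j}}{u_j}^2.
\]

We first show that a tester must learn. Given $M_t$, the next sample has distribution $q_t=\E[p_\theta\mid M_t]$, whereas in the uniform experiment it has distribution $U_k$. Both experiments compute $M_{t+1}$ from $(M_t,s_{t+1})$ by the same rule. Data processing, the chain rule, and (c) give
\[
\kl{P_{t+1}}{Q_{t+1}}-\kl{P_t}{Q_t}\le\E\,\kl{q_t}{U_k}\le\E\,\chi^2(q_t\,\|\,U_k)\le\frac{144\alpha^2}kK_t.
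\]
We have $P_0=Q_0$, and by (a) the tester's correctness implies $\tv{P_m}{Q_m}\ge1/3$. Summing over $t$ and using Pinsker's inequality,
\begin{equation}
\label{eq:learn}
\frac29\le\kl{P_m}{Q_m}\le\frac{144\alpha^2}k\sum_{t<m}K_t.
\end{equation}
It suffices to prove each of the three terms separately.

\underline{First term}: Let $\eta=6m\alpha\lambda/k$. The state $M_t$ is $\eps$-differentially private. By (b) and Lemma~\ref{lem:near}, changing one coordinate of $\theta$ changes the probability of any event $\{M_t\in F\}$ by a factor of at most $e^\eta$. The coordinates are independent, so averaging gives
\begin{equation}
\label{eq:bayes}
\P[M_t\in F\mid\theta_j=x]\ge e^{-\eta}\,\P[M_t\in F]\qquad\text{for all }x\in G_j.
\end{equation}
By Bayes' rule, $\pi_{t,j}\ge e^{-\eta}u_j$ coordinatewise, almost surely. Hence $\tv{\pi_{t,j}}{u_j}\le1-e^{-\eta}\le\eta$ and $K_t\le d\eta^2\le18m^2\alpha^2\lambda^2/k$. Substituting into~\eqref{eq:learn} yields $m^3=\Omega\big(k^2/(\alpha^4\eps^2)\big)$.

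\underline{Second term}: By Pinsker's inequality, independence of the $\theta_j$, data processing, and (a),
\[
2K_t\le\sum_jI(\theta_j;M_t)\le I(\theta;s_{\le t})\le t\,\E\,\kl{p_\theta}{U_k}\le16m\alpha^2.
\]
Substituting into~\eqref{eq:learn} yields $m^2=\Omega(k/\alpha^4)$.

\underline{Third term}: Apply Lemma~\ref{lem:near} to the output ``non-uniform'', with $p=p_\theta$, $p'=U_k$, and $\gamma=2\alpha$. This gives $2/3\le e^{2m\alpha\lambda}/3$, so $m=\Omega\big(1/(\alpha\eps)\big)$.
\end{proof}

This completes the proof of the main result.

\subsection{Locally Private Lower Bound}
\label{sec:local}

The same calculation gives the local bound of~\cite[Theorem 4]{AJM20}. Here privacy helps twice: it limits what the transcript has learned, and it limits what the next sample reveals.

\begin{theorem}
\label{thm:local}
Let $\eps=O(1)$ and $\alpha\le1/2$. If there is a sequentially interactive $\eps$-locally private uniformity tester on $m$ samples, then $m=\Omega\left(\frac k{\alpha^2\eps^2}\right)$.
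\end{theorem}

\begin{proof}
Let $R$ be an $\eps$-randomizer. Lemma~\ref{lem:near} with $t=1$, applied in both directions, shows that the density of $Rp$ with respect to $Rp'$ is within $\lambda\tv p{p'}$ of $1$. This gives a version of an inequality of Duchi, Jordan, and Wainwright~\cite{DJW13}:
\begin{equation}
\label{eq:djw}
\kl{Rp}{Rp'}\le\chi^2(Rp\,\|\,Rp')\le\lambda^2\tv p{p'}^2.
\end{equation}
Keep the notation of the previous proof, with $M_t$ now the transcript. By the chain rule and~\eqref{eq:djw}, step $t+1$ increases the divergence by
$\E\,\kl{R_{t+1}q_t}{R_{t+1}U_k}\le\lambda^2\,\E\,\chi^2(q_t\,\|\,U_k)$.
So~\eqref{eq:learn} holds with its right side multiplied by $\lambda^2$.

Next, fix two values of $\theta$ that differ in one coordinate. By the chain rule, \eqref{eq:djw}, and (b), the resulting distributions of $M_t$ have KL divergence at most $m(6\alpha\lambda/k)^2$. By joint convexity, the same quantity bounds $I(\theta_j;M_t)$. Thus $K_t\le\frac12\sum_jI(\theta_j;M_t)\le9m\alpha^2\lambda^2/k$, and we conclude that $m^2=\Omega\big(k^2/(\alpha^4\eps^4)\big)$.
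\end{proof}

Theorem~\ref{thm:local} also applies to pan-privacy against two intrusions, which~\cite[Theorem 1]{AJM20} shows is equivalent to this local model. For discrete states, the reason is brief. The probability that $(M_{t-1},M_t)=(i,i')$ is the probability of reaching $i$, which does not depend on $s_t$, times the probability of updating from $i$ to $i'$. If this pair is private, then the update from each reachable state is an $\eps$-randomizer, and the states can be published as a transcript. Conversely, a transcript can serve as the state.

\appendix

\section{Two Stronger Lower Bounds}
\label{sec:more}

As before, $\eps=O(1)$ and $\alpha\le1/2$. We first apply the hybrid argument of~\cite{CU21} to the family~\eqref{eq:p}. Together with Theorem~\ref{thm:pan}, this shows that Theorem~\ref{thm:upper} is optimal in all three parameters in this range.

\begin{proposition}
An $\eps$-pan-private uniformity tester on $m$ samples has $m=\Omega\big(\sqrt k/(\alpha\eps)\big)$.
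\end{proposition}

\begin{proof}
Let $H_t^\theta$ be the output distribution when the first $t$ samples come from $U_k$ and the rest from $p_\theta$. Then $\tv{H_0^\theta}{H_m^\theta}\ge1/3$ for every $\theta$. Fix $t\ge1$, and let $R(x)$ be the state $M_t$ when $s_1,\dots,s_{t-1}$ are uniform and $s_t=x$. This is an $\eps$-randomizer that does not depend on $\theta$. The distributions $H_{t-1}^\theta$ and $H_t^\theta$ arise from $Rp_\theta$ and $RU_k$ by the same post-processing.

Let $r_x$ be the density of $R(x)$ with respect to $RU_k$, so that $|r_x-1|\le\lambda$. By~\eqref{eq:p}, the signed measure $Rp_\theta-RU_k$ has density
\[
\frac{2\alpha}k\sum_j|G_j|\big(r_{\theta_j}-\E_\theta\,r_{\theta_j}\big).
\]
At each point, the summands are independent and centered with variance at most $9\lambda^2$. The density therefore has expected absolute value at most $6\alpha\lambda/\sqrt k$, and $\E_\theta\tv{H_{t-1}^\theta}{H_t^\theta}\le3\alpha\lambda/\sqrt k$. Summing over $t$ gives $1/3\le3m\alpha\lambda/\sqrt k$.
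\end{proof}

Next we allow $\delta>0$. The following bound keeps the $k^{2/3}$ term whenever $\delta\le\eps^{4/3}/(\alpha k)^{1/3}$.

\begin{proposition}
An $(\eps,\delta)$-pan-private uniformity tester on $m$ samples has
\[
m=\Omega\left(\min\left\{\frac{k^{2/3}}{\alpha^{4/3}\eps^{2/3}},\ \sqrt{\frac k{\alpha^3\delta}}\right\}\right).
\]
\end{proposition}

\begin{proof}
In the proof of Lemma~\ref{lem:near} we now have $\max g\le e^\eps\min g+\delta$. Each switch costs an additional $\gamma\delta$, so $\P_p[\A\in F]\le e^{t\gamma\lambda}\big(\P_{p'}[\A\in F]+t\gamma\delta\big)$. Hence~\eqref{eq:bayes} holds after subtracting $\beta=6m\alpha\delta/k$ from its right side.

Let $Y_x=\max\{0,\,e^{-\eta}-|G_j|\pi_{t,j}(x)\}$, which lies in $[0,1]$. Taking $F$ to be the set of states where $Y_x>0$ gives $\E Y_x\le\beta$. With $\bar Y$ the average of $Y_x$ over $x\in G_j$, we have $\tv{\pi_{t,j}}{u_j}\le\eta+\bar Y$. Therefore $K_t\le d(2\eta^2+2\beta)$. Inequality~\eqref{eq:learn} did not use privacy, and it now gives
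\[
\frac{m^3\alpha^4\eps^2}{k^2}+\frac{m^2\alpha^3\delta}{k}=\Omega(1).\qedhere
\]
\end{proof}

\section{Information Theory}
\label{sec:info}

Logarithms are natural. We write $\kl PQ=\E_P\ln\frac{dP}{dQ}$ and $\chi^2(P\,\|\,Q)=\E_Q\big(\frac{dP}{dQ}-1\big)^2$. The following facts hold for general state spaces; see~\cite{PW24}.

\begin{enumerate}
\item $2\tv PQ^2\le\kl PQ\le\chi^2(P\,\|\,Q)$. The first inequality is Pinsker's.
\item KL divergence is jointly convex. It does not increase when the same randomized map is applied to both arguments, and neither does total variation distance (data processing).
\item $\kl{P_{XY}}{Q_{XY}}=\kl{P_X}{Q_X}+\E_{X\sim P_X}\kl{P_{Y|X}}{Q_{Y|X}}$ (the chain rule).
\item Mutual information satisfies $I(X;Y)=\E\,\kl{P_{X|Y}}{P_X}=\min_Q\E\,\kl{P_{Y|X}}{Q}$, with the minimum attained at $Q=P_Y$. It does not increase when $Y$ is post-processed. If $X_1,\dots,X_d$ are independent, then $\sum_jI(X_j;Y)\le I(X_1,\dots,X_d;Y)$.
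\end{enumerate}

\end{document}
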